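# Complete moduli spaces of simple sheaves on the projective plane

Claude

*Autonomous unpublished manuscript*

**Contents**

1 - Introduction

2 - Closed Harder–Narasimhan strata

3 - Sheaves of degree two

4 - Projectivity

## 1. Introduction

Let $v\in K(\mathbb P^2)$ be a class of rank $r\ge1$ with Chern classes $c_1,c_2$, over $\mathbb C$. The simple torsion-free sheaves of class $v$ form an algebraic space $\operatorname{Spl}(v)$ [AK], which is not separated in general. Such a sheaf has no nonzero map to its negative twists, so it is prioritary. By the theorem of Hirschowitz and Laszlo [HiL], $\operatorname{Spl}(v)$ is therefore smooth and irreducible.

We call *complete moduli space* a nonempty open subspace of $\operatorname{Spl}(v)$ that is proper. The basic example is the moduli space $M(v)$ of Gieseker semistable sheaves, when it is nonempty and $v$ is primitive. For primitive $v$, every complete moduli space carries a universal sheaf, by the argument of [HL, §4.6].

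The *fine moduli spaces* of Drézet [D2] are the open subspaces of $\operatorname{Spl}(v)$ that are varieties and carry a universal sheaf. His description of the generic prioritary sheaf shows that there are none when $M(v)$ is empty. He conjectured that $M(v)$ is the only projective one. We study the underlying problem, which is to find all complete moduli spaces, with no projectivity assumption.

**Theorem A.** *1 - Let $m=\lceil c_1/r\rceil$. The Harder–Narasimhan slopes of every sheaf in a complete moduli space lie in the interval $(m-1,m]$.*

*2 - Each class $v$ has only finitely many complete moduli spaces.*

The next theorem determines the pairs $(r,c_1)$ for which Drézet's conjecture holds for every $c_2$.

**Theorem B.** *1 - Suppose that $c_1\equiv0$ or $1\pmod r$. If $M$ is a complete moduli space, then $v$ is primitive and $M=M(v)$.*

*2 - Suppose that $c_1\not\equiv0,1\pmod r$. For every sufficiently large $c_2$ such that $v$ is primitive, there is a projective fine moduli space different from $M(v)$.*

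Our main result classifies the complete moduli spaces for the first residue at which uniqueness fails. Let $r\ge3$, $c_1=2$ and $N=c_2-1$.

Call a torsion-free sheaf *positive* if its Harder–Narasimhan slopes are positive. The *type* of a stable sheaf of degree one is the pair $(\rho,n)$ formed by its rank and second Chern class. Types are ordered componentwise. Put
$$\mathcal P=\{(\rho,n)\in\mathbb Z^2:\ 1\le\rho\le r-1,\ \ n\ge\rho-1,\ \ N-n\ge r-\rho-1\}.$$
The involution $(\rho,n)^*=(r-\rho,N-n)$ reverses the order of $\mathcal P$. A *cut* is a downward closed subset $\mathcal Q\subset\mathcal P$ containing exactly one of $w,w^*$ for each $w\in\mathcal P$.

A *decomposition of type $w$* of a sheaf $E$ of class $v$ is an exact sequence
$$0\to K\to E\to Q\to0$$
with $K,Q$ stable of degree one and $Q$ of type $w$. Then $K$ has type $w^*$. Let $M_{\mathcal Q}$ be the set of positive sheaves of class $v$ all of whose decompositions have type in $\mathcal Q$. For $\tau>0$, put
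$$\lambda_\tau(\rho,n)=\Big(n-\frac N2\Big)+\tau\Big(\rho-\frac r2\Big).$$

**Theorem C.** *Suppose that $r\ge3$, $c_1=2$, $v$ is primitive and $M(v)\neq\emptyset$.*

*1 - The map $\mathcal Q\mapsto M_{\mathcal Q}$ is a bijection from the cuts onto the complete moduli spaces. Their number is*
$$\sum_{i=0}^{t}\binom Li,\qquad t=\Big\lfloor\frac{r-1}2\Big\rfloor,\quad L=\Big\lfloor\frac{c_2}2\Big\rfloor-\Big\lfloor\frac r2\Big\rfloor .$$

*2 - Every $M_{\mathcal Q}$ is a variety, hence a fine moduli space in the sense of [D2].*

*3 - The variety $M_{\mathcal Q}$ is projective if and only if there is $\tau>0$ such that*
$$\mathcal Q=\{w\in\mathcal P:\lambda_\tau(w)<0\}\quad\text{and}\quad\lambda_\tau(r,r-1)>0 .$$
*At most $1+L(L+1)/2$ of the $M_{\mathcal Q}$ are projective.*

Complete fine moduli spaces can thus be exponentially more numerous than projective ones. For $r=2t+1$ and $c_2=4t+1$ there are exactly $2^t$ of them, and at most $1+t(t+1)/2$ are projective. The others are not moduli spaces for any Bridgeland stability condition $\sigma_{\beta,\alpha}$.

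Theorems B and C settle the problem in rank at most three. For $r=3$, $c_1=2$ and $c_2\ge3$ there are $\lfloor c_2/2\rfloor$ complete moduli spaces $M_0,M_1,\dots$, and $M_s$ is projective exactly when $3s\le c_2$. The first non-projective one has $c_2=8$ and dimension $32$. For residues other than $0,1,2$ we prove finiteness and non-uniqueness, but we do not obtain a classification.

Drézet constructed further fine moduli spaces in [D3]. The projective birational models of $M(v)$ have been studied through Bridgeland stability by Arcara, Bertram, Coskun and Huizenga [ABCH], Coskun and Huizenga [CH], and Li and Zhao [LZ]. The projective varieties in Theorems B and C are among these models. For Theorem B, 2, what we add is that the model parametrizes torsion-free sheaves.

Our cuts are analogous to the data by which Białynicki-Birula and Sommese [BS] classify compact quotients by $\mathbb C^*$. The last step of Theorem A is in the spirit of [BB]. The flips of §3 are of the kind studied by Friedman and Qin [FQ], and we handle them by Langton's method [La].

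The main tool is Proposition 2.2. It says that a closed Harder–Narasimhan stratum of a complete moduli space must realize every choice of factors, including very special ones. Special factors admit maps between them, which simplicity forbids.

**Notation.** Stability and Harder–Narasimhan (HN) filtrations are in the sense of Gieseker. The degree of a sheaf is $c_1$. We write $\mu=c_1/r$, $\Delta=\mu^2/2-\operatorname{ch}_2/r$ and $P(X)=(X+1)(X+2)/2$, so that
$$\chi(E,F)=r(E)\,r(F)\big(P(\mu(F)-\mu(E))-\Delta(E)-\Delta(F)\big).$$
We test valuative criteria on flat families over $R=\mathbb C[[z]]$, and we may require the generic fibre to lie in a given dense open set. A *limit* of a family is the special fibre of a flat extension of its generic fibre. Rescaling the identity of the generic fibre gives a map between any two extensions that is nonzero on the limits.

## 2. Closed Harder–Narasimhan strata

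### 2.1. Special stable sheaves

We use the following consequences of the work of Drézet and Le Potier [DL].

- The stack of semistable sheaves of a given class is irreducible.
- If a multiple of a primitive class $w$ is the class of a semistable sheaf, then $w$ is the class of a stable sheaf.
- Every class of rank at least $2$ with $\Delta\ge1$ is the class of a $\mu$-stable bundle.
- A semistable sheaf of degree $0$ has $c_2=0$ or $c_2\ge r$.

For stronger statements on sections than part (a) below, see [CHR].

**Lemma 2.1.** *Let $w,w'$ be primitive classes of stable sheaves.*

*(a) If $\mu(w)>0$, some stable sheaf of class $w$ has a nonzero section.*

*(b) If $\mu(w)\le0$, some stable sheaf of class $w$ has a nonzero map to $\mathcal O$.*

*(c) If $\mu(w)=\mu(w')=0$ and $\Delta(w)\ge\Delta(w')$, there are stable sheaves $G,G'$ of classes $w,w'$ with $\operatorname{Hom}(G,G')\ne0$.*

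*Proof.* (a) In rank one, take $\mathcal I_Z(d)$ with $Z$ collinear. If $\chi(w)\ge1$, any stable sheaf will do.

Otherwise consider the class with the same rank and degree as $w$ and with $\chi=1$. It has $\Delta\ge1$, because $r(P(\mu)-1)=c_1(\mu+3)/2\ge1$. So it is the class of a $\mu$-stable bundle $G$ with a section. The kernel of a map from $G$ onto a quotient of $G/\mathcal O$ of length $1-\chi(w)$ is the required sheaf.

(b) Suppose $\mu(w)<0$. The cases of rank one and of $\chi(w,\mathcal O)\ge1$ are clear. Otherwise the computation in (a) gives a $\mu$-stable bundle $G$ of the same rank and degree with $\chi(G,\mathcal O)=1$. Take a subsheaf of $G$ of suitable finite colength. The case $\mu(w)=0$ follows from (c).

(c) For $x=0$ and each rational $x\ge1$, write $x=n_x/r_x$ in lowest terms. We construct a stable sheaf $G_x$ of rank $r_x$, degree $0$ and $c_2=n_x$.

For integers $j$, take $G_j=\mathcal I_{Z_j}$ with $\emptyset=Z_0\subset Z_1\subset\cdots$. If $x$ is not an integer, let $y<x<y'$ be its Farey parents. Then $\chi(G_y,G_{y'})=r_yr_{y'}(1-y-y')<0$, so there is a nonsplit extension
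$$0\to G_{y'}\to G_x\to G_y\to0 .$$

On sheaves of degree $0$, put $\theta(F)=n_xr(F)-r_xc_2(F)$. Then $\theta(G_{y'})=-1$ and $\theta(G_y)=1$. By stability, $\theta\le-1$ on nonzero subsheaves of $G_{y'}$ of degree $0$, and $\theta\le0$ on proper subsheaves of $G_y$ of degree $0$. As the extension does not split, $\theta(F)\le0$ for every $F\subset G_x$ of degree $0$. Equality is impossible when $0<r(F)<r_x$. Hence $G_x$ is stable.

We show that $\operatorname{Hom}(G_x,G_{x'})\ne0$ for $x\ge x'$, by induction on $r_x+r_{x'}$. This is clear if $x=x'$ or both are integers. In the remaining cases there are two possibilities.

- If $r_x\ge r_{x'}$, the lower parent $y$ of $x$ satisfies $y\ge x'$. Use $G_x\twoheadrightarrow G_y\to G_{x'}$.
- If $r_x<r_{x'}$, the upper parent $y'$ of $x'$ satisfies $y'\le x$. Use $G_x\to G_{y'}\hookrightarrow G_{x'}$. ∎

### 2.2. Factors of a closed stratum

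The HN type is constructible and upper semicontinuous in families. In a family over $R$ with constant HN type, the HN filtration specializes to the HN filtration [N].

**Proposition 2.2.** *Let $M$ be a complete moduli space. Suppose that its members of HN type $(v_1,\dots,v_s)$ form a nonempty closed subset $\Sigma$. Write $v_i=g_iw_i$ with $w_i$ primitive.*

*If $s=1$, then $g_1=1$. If $s\ge2$, then $\operatorname{Hom}(G_s,G_1)=0$ for all stable sheaves $G_1,G_s$ of classes $w_1,w_s$.*

*Proof.* Choose stable sheaves $G_i$ of class $w_i$ for all $i$. Consider the stack of sheaves equipped with a filtration whose factors $F_i$ are semistable of class $v_i$. For $i\le j$ we have
$$\operatorname{Ext}^2(F_j,F_i)=\operatorname{Hom}(F_i,F_j(-3))^*=0 .$$
So this stack is an iterated vector bundle stack over a product of irreducible stacks, and it is irreducible.

The filtered sheaves that belong to $M$ form a nonempty open substack. Hence there is a family of filtered sheaves over $R$ with generic fibre in $\Sigma$ and special fibre $\bigoplus G_i^{\oplus g_i}$.

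Since $M$ is proper and $\Sigma$ is closed, this family has a limit $E\in\Sigma$. The $i$-th HN factor of $E$ is a semistable limit of the $i$-th generic factor. As $M(v_i)$ is separated, all its Jordan–Hölder factors are isomorphic to $G_i$.

Thus $G_1$ is a subsheaf of $E$ and $G_s$ is a quotient of $E$. Unless $s=g_1=1$, a nonzero map $G_s\to G_1$ would give a nonzero endomorphism of $E$ of rank less than $r$. This is impossible, since $E$ is simple. ∎

### 2.3. Proof of Theorem A

Let $E$ belong to a complete moduli space $M$. Among the HN types in $M$ that dominate the type of $E$, choose a maximal one $(v_1,\dots,v_s)$. Its stratum is closed, and the slopes of $E$ lie between $\mu(v_s)$ and $\mu(v_1)$.

If part 1 fails for $E$, there is an integer $k$ with $\mu(v_s)\le k<\mu(v_1)$. Lemma 2.1 gives a nonzero composite $G_s\to\mathcal O(k)\to G_1$, contrary to Proposition 2.2. This proves part 1.

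By part 1 and boundedness [HL, Theorem 3.3.7], all complete moduli spaces lie in one open subspace $X\subset\operatorname{Spl}(v)$ of finite type. The pairs of distinct points in the closure of the diagonal of $X\times X$ form a constructible set. Write it as a finite union of irreducible locally closed sets $\Gamma_i$.

A separated open set $U\subset X$ cannot meet both projections of one $\Gamma_i$. Otherwise $U\times U$ would meet $\Gamma_i$, by irreducibility.

Now let $M,M'$ be complete moduli spaces and $x\in M\setminus M'$. A curve through $x$ with generic point in $M'$ has a limit $y\in M'$, and $(x,y)$ lies in some $\Gamma_i$. So $M$ meets the first projection of $\Gamma_i$, while $M'$ meets the second and therefore misses the first. A complete moduli space is thus determined by which of these finitely many projections it meets. ∎

### 2.4. Proof of Theorem B, part 1

After a twist, either $c_1=0$, or $c_1=1$ and $r\ge2$.

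If $c_1=1$, Theorem A shows that all HN factors of a member of $M$ have positive degree. So there is only one factor.

If $c_1=0$, all HN slopes are $0$. Proposition 2.2 and Lemma 2.1(c) then exclude a maximal HN type with $s\ge2$.

In both cases all members of $M$ are semistable. By Proposition 2.2, $v$ is primitive. So $M$ is open and closed in the irreducible variety $M(v)$. ∎

## 3. Sheaves of degree two

In this section $v$ is as in Theorem C.

### 3.1. Stable sheaves of degree one

A torsion-free sheaf of degree one is stable if and only if it is positive. If $A,B$ are such sheaves, of types $(\rho,n)$ and $(\rho',n')$, then $\operatorname{Ext}^2(A,B)=0$ and
$$\chi(A,B)=\rho\rho'+2\rho-\rho'-\rho n'-\rho'n-1.\tag{1}$$

**Lemma 3.1.** *(a) A stable sheaf of degree one and type $(\rho,n)$ exists if and only if $n\ge\rho-1$. It can be chosen to have a nonzero section.*

*(b) If $A\to A'$ is a nonzero map between stable sheaves of degree one, then $\operatorname{type}A\ge\operatorname{type}A'$. If the types are equal, the map is an isomorphism.*

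*(c) If $w\ge w'$ are types of stable sheaves, there is a nonzero map from some stable sheaf of type $w$ to one of type $w'$. If $w=w'+(1,0)$, it can be chosen surjective with kernel $\mathcal O$.*

*Proof.* (a) If $A$ is stable, then $\operatorname{Hom}(A,\mathcal O)=\operatorname{Ext}^2(A,\mathcal O)=0$. Hence $\rho-1-n=\chi(A,\mathcal O)\le0$.

Conversely, let $Z$ consist of $n$ collinear points. Let $V$ be a subspace of dimension $\rho-1$ of the $n$-dimensional space $\operatorname{Ext}^1(\mathcal I_Z(1),\mathcal O)$. It defines an extension
$$0\to V^*\otimes\mathcal O\to A\to\mathcal I_Z(1)\to0$$
with $H^0(A)\ne0$ and $\operatorname{Hom}(A,\mathcal O)=0$. A $\mu$-stable quotient of $A$ of slope $\le0$ receives no nonzero map from $\mathcal I_Z(1)$. It would therefore have a section and be equal to $\mathcal O$. So there is no such quotient, and $A$ is positive.

(b) The image is positive, so it has finite colength in $A'$. The kernel has degree $0$ and no subsheaf of positive degree. By the Bogomolov inequality its $\operatorname{ch}_2$ is $\le0$. Both assertions follow.

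(c) In the construction of (a), take $Z'\subset Z$. The map $\operatorname{Ext}^1(\mathcal I_{Z'}(1),\mathcal O)\to\operatorname{Ext}^1(\mathcal I_Z(1),\mathcal O)$ is injective, so we can take $V'\subset V$. These inclusions induce the required map. ∎

By (a), the type of every decomposition lies in $\mathcal P$. Since $v$ is primitive, $w\ne w^*$ for all $w\in\mathcal P$. Hence
$$\mathcal Q_0=\{\rho<r/2\}\cup\{\rho=r/2,\ n<N/2\}$$
is a cut.

**Lemma 3.2.** *Let $E$ be a positive sheaf of class $v$.*

*(a) If $E$ receives a nonzero map from a stable sheaf of type $w\in\mathcal P$, it has a decomposition of type $\ge w^*$.*

*(b) $E$ is unstable if and only if it has a decomposition of type outside $\mathcal Q_0$. That decomposition is then its HN filtration. In particular $M_{\mathcal Q_0}=M(v)$.*

*Proof.* (a) Let $K$ be the saturation of the image. Both $K$ and $E/K$ are nonzero and positive, so both have degree one. Now apply Lemma 3.1(b).

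(b) The HN factors of $E$ have positive degrees with sum $2$. In a decomposition, the subsheaf has the larger reduced Hilbert polynomial exactly when the type is outside $\mathcal Q_0$. ∎

### 3.2. Flips

Call $w\in\mathcal P$ *mixed* if $w$ and $w^*$ are incomparable. This means that $w$ or $w^*$ belongs to
$$\mathcal D=\{(\rho,n):\ r/2<\rho\le r-1,\ \ \rho-1\le n<N/2\}\subset\mathcal P .$$
Let $A$ have type $(\rho,n)\in\mathcal D$, and let $B$ have type $(\rho',n')=(\rho,n)^*$. Then $\operatorname{Hom}(A,B)=\operatorname{Hom}(B,A)=0$. Since $n'>n\ge\rho-1$, formula (1) gives
$$\chi(A,B)\le-(\rho-1)^2<0,\qquad\chi(B,A)=\chi(A,B)-3(\rho-\rho')<0.\tag{2}$$

For mixed $w$, let $Z_w$ be the set of sheaves having a nonsplit decomposition of type $w$. By (2) it is nonempty. It is parametrized by an irreducible projective variety, namely a projective bundle over the product of the fine moduli spaces of the two factors.

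**Lemma 3.3.** *Let $w$ be mixed.*

*(a) Every nonzero map between members of $Z_w$ is an isomorphism. In particular $Z_w\subset\operatorname{Spl}(v)$.*

*(b) A member of $Z_w$ receives no nonzero map from a stable sheaf of type $w$. In particular $Z_w\cap Z_{w^*}=\emptyset$.*

*(c) A family with special fibre in $Z_w$ and generic fibre outside $Z_w$ has a limit in $Z_{w^*}$.*

*Proof.* (a) A map between two such extensions induces maps $K\to K'$ and $Q\to Q'$, each zero or invertible. If both are zero, the map comes from $\operatorname{Hom}(Q,K')=0$. If exactly one is invertible, one of the extensions splits.

(b) Such a map cannot land in $K$. Its composite with the projection to $Q$ would be an isomorphism, and would split the extension.

(c) Let $\mathcal E_0$ be the family, and let $K,Q$ be the factors of its special fibre. The special fibre of $\mathcal E_1=\ker(\mathcal E_0\to Q)$ is an extension
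$$0\to Q\to E_1\to K\to0 .$$
If it does not split, we are done. Otherwise repeat the operation with the quotient $Q$ of $K\oplus Q$.

Suppose this never stops. Multiplication by $z$ then identifies the successive quotients $\mathcal E_j/\mathcal E_{j+1}$, so $\mathcal E_0/\mathcal E_j$ is flat over $R/z^j$ for every $j$. These quotients define an $R$-point of the Quot scheme. As stability is open, the generic fibre has a decomposition of type $w$. It is simple, so it lies in $Z_w$, a contradiction. ∎

**Proposition 3.4.** *Let $w$ be mixed and let $M$ be a complete moduli space containing $Z_w$. Then $M\cap Z_{w^*}=\emptyset$, and $M'=(M\setminus Z_w)\cup Z_{w^*}$ is a complete moduli space.*

*Proof.* Receiving no nonzero map from a stable sheaf of a given type is an open condition, because such sheaves form a projective family. Let $\Omega\subset M$ be the open set where this condition holds for both $w$ and $w^*$. It is dense, by Lemma 3.3(b) and the irreducibility of $\operatorname{Spl}(v)$. It misses $Z_w$ and $Z_{w^*}$.

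By Lemma 3.3(c), a family with generic fibre in $\Omega$ has a limit in $Z_w$ if and only if it has one in $Z_{w^*}$. Since $M$ is separated, it follows that $M\cap Z_{w^*}=\emptyset$.

The set $M'$ is constructible, and $M\setminus Z_w$ is open. Consider a family with special fibre in $Z_{w^*}$ and generic fibre outside $Z_{w^*}$. It has a limit in $Z_w\subset M$, so its generic fibre lies in $M$. By Lemma 3.3(b), that fibre is not in $Z_w$. So $M'$ is stable under generization, and it is open.

Finally, take a family with generic fibre in $\Omega$. If its limit in $M$ is outside $Z_w$, that is its only limit in $M'$. If its limit in $M$ is in $Z_w$, it has a limit in $Z_{w^*}$ and none in $M\setminus Z_w$. The extension with limit in $Z_{w^*}$ is unique by Lemma 3.3(a). Hence $M'$ is separated and proper. ∎

### 3.3. Proof of Theorem C, part 1

**Construction.** Let $\mathcal Q$ be a cut and $w$ a mixed maximal element of $\mathcal Q$. Then $\mathcal Q'=(\mathcal Q\setminus\{w\})\cup\{w^*\}$ is a cut, and $w^*$ is maximal in it. We claim that
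$$Z_w\subset M_{\mathcal Q},\qquad M_{\mathcal Q'}=(M_{\mathcal Q}\setminus Z_w)\cup Z_{w^*}.\tag{3}$$

Let $E\in Z_w$ have factors $K,Q$. If $E\notin M_{\mathcal Q}$, it contains a stable sheaf $K'$ of some type $w'\in\mathcal Q$. If $K'\to Q$ is nonzero, then $w'\ge w$, so $w'=w$, contrary to Lemma 3.3(b). Otherwise $K'\subset K$, so $w'\ge w^*$ and $w^*\in\mathcal Q$, which is false. This proves the inclusion. By symmetry $Z_{w^*}\subset M_{\mathcal Q'}$.

Both $M_{\mathcal Q}\setminus Z_w$ and $M_{\mathcal Q'}\setminus Z_{w^*}$ consist of the positive sheaves whose decompositions all have type in $\mathcal Q\setminus\{w\}$. This proves (3).

If $\mathcal Q\ne\mathcal Q''$ are cuts, a maximal element $w$ of $\mathcal Q\setminus\mathcal Q''$ is mixed and maximal in $\mathcal Q$. Replacing $w$ by $w^*$ brings $\mathcal Q$ closer to $\mathcal Q''$. So every cut is reached from $\mathcal Q_0$ by such replacements. By Proposition 3.4 and (3), every $M_{\mathcal Q}$ is a complete moduli space. Moreover $Z_w$ lies in $M_{\mathcal Q}$ and misses $M_{\mathcal Q''}$, so different cuts give different spaces.

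**Every complete moduli space $M$ arises in this way.** By Theorem A the members of $M$ are positive. Let $U(M)\subset\mathcal P\setminus\mathcal Q_0$ be the set of types of the HN decompositions of its unstable members. We argue by induction on the size of the downward closure of $U(M)$. If $U(M)$ is empty, then $M=M(v)$.

Let $u$ be maximal in $U(M)$, and let $\Sigma$ be its stratum. By Lemma 3.2 and maximality, $\Sigma$ is the set of members of $M$ receiving a nonzero map from a stable sheaf of type $u^*$. So $\Sigma$ is closed.

Proposition 2.2 and Lemma 3.1(c) give $u\not\ge u^*$. Also $u\not\le u^*$, since $u\notin\mathcal Q_0$. Hence $u\in\mathcal D$ and $\Sigma=M\cap Z_u$.

Any $E\in Z_u$ is the special fibre of a family in $Z_u$ with generic fibre in $\Sigma$. The limit of this family in $M$ lies in $\Sigma$, and is isomorphic to $E$ by Lemma 3.3(a). Thus $Z_u\subset M$. By Proposition 3.4,
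$$M'=(M\setminus Z_u)\cup Z_{u^*}$$
is a complete moduli space.

Let $0\to A\to E\to B\to0$ be an unstable member of $Z_{u^*}$, with HN quotient $A''$ of type $u''\notin\mathcal Q_0$. There is no nonzero map $B\to A''$, as $u^*\in\mathcal Q_0$. So $A\to A''$ is nonzero. It is not an isomorphism, as the extension does not split. Hence $u''<u$.

The induction hypothesis therefore applies, and $M'=M_{\mathcal Q'}$ for a cut $\mathcal Q'$ containing $u^*$. By (3), it remains to show that $u^*$ is maximal in $\mathcal Q'$.

Suppose it is not. Then $\mathcal Q'$ contains $w=u^*+(1,0)$ or $w=u^*+(0,1)$. Indeed, $u^*+(1,0)$ always lies in $\mathcal P$, and $u^*+(0,1)$ lies in $\mathcal P$ if $\mathcal P$ has a larger element of the same rank as $u^*$. We construct $E\in Z_{u^*}$ receiving a nonzero map from a stable sheaf $K$ of type $w$. By Lemma 3.2(a), this contradicts $Z_{u^*}\subset M_{\mathcal Q'}$.

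- Let $w=u^*+(1,0)$. By Lemma 3.1, choose an exact sequence $0\to\mathcal O\to K\to B\to0$ with $B$ of type $u^*$, and a stable sheaf $A$ of type $u$ with a nonzero section. Pushing out gives $0\to A\to E\to B\to0$ and a nonzero map $K\to E$. A splitting would give a nonzero map $K\to A$. Then $u\le w$ and $u\in\mathcal Q'$, which is false.

- Let $w=u^*+(0,1)$. Choose stable sheaves $B,A'$ of types $u^*,w^*$, with surjections onto the same skyscraper sheaf $\mathbb C_p$. Their kernels $K,A$ have types $w,u$. The sheaf $E=\ker(A'\oplus B\to\mathbb C_p)$ contains $K$ and is an extension of $B$ by $A$. A splitting would give a nonzero map $B\to A'$. Then $w^*\le u^*$ and $w^*\in\mathcal Q'$, which is false.

**Counting.** If $w\le w^*$, then $w$ belongs to every cut. It follows that $\mathcal Q\mapsto I=\mathcal Q\cap\mathcal D$ is a bijection from the cuts onto the downward closed subsets of $\mathcal D$. Its inverse is $I\mapsto(\mathcal Q_0\setminus I^*)\cup I$.

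For $1\le i\le t$, let $l_i$ be the number of elements of $I$ of rank $\lfloor r/2\rfloor+i$. The row of rank $\rho$ starts at $n=\rho-1$, and the first row of $\mathcal D$ has length $L$. So the possible sequences are
$$L\ge l_1>\dots>l_j>0=l_{j+1}=\dots=l_t .$$
They correspond to the subsets of $\{1,\dots,L\}$ with at most $t$ elements. ∎

## 4. Projectivity

### 4.1. Bridgeland stability

For $\beta\in\mathbb R$, let $\mathcal A_\beta$ be the tilt of $\operatorname{Coh}(\mathbb P^2)$ at slope $\beta$. Its objects $G$ have cohomology only in degrees $-1$ and $0$. The sheaf $H^{-1}(G)$ is torsion-free with HN slopes $\le\beta$, and $H^0(G)$ modulo torsion has HN slopes $>\beta$.

Put $d_\beta=c_1-\beta r$. For $\alpha>0$, the stability condition $\sigma=\sigma_{\beta,\alpha}$ is given on $\mathcal A_\beta$ by the slope
$$\nu=\frac{\operatorname{ch}_2-\beta c_1+(\beta^2-\alpha^2)r/2}{d_\beta}.$$
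We use the following facts, from [ABCH, §§6–8] and [MS, §6].

**(B1)** Stability is open in families. The $\sigma$-stable objects of class $v$ form a quasi-projective moduli scheme, which is projective if there are no strictly semistable objects.

**(B2)** Fix a primitive class $v$ and $\beta<\mu(v)$. Strictly semistable objects occur only for a discrete set of $\alpha$. The stability of an object changes only at values of $\alpha$ where it is strictly semistable. For large $\alpha$, the stable objects are the stable sheaves.

**(B3)** A semistable object satisfies $c_1^2\ge2r\operatorname{ch}_2$. If its slope $\nu$ is finite, it remains semistable on the whole semicircle through $(\beta,\alpha)$ with centre $(\beta+\nu,0)$.

### 4.2. Proof of Theorem C, parts 2 and 3

**Lemma 4.1.** *Let $E$ be positive of class $v$, and let $\tau=\alpha^2/2$. Suppose that $\lambda_\tau(\operatorname{type}F)>0$ for every stable sheaf $F$ of degree one with $\operatorname{Hom}(F,E)\ne0$. Then $E$ is $\sigma_{0,\alpha}$-stable.*

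*Proof.* A nonzero proper subobject $F$ of $E$ in $\mathcal A_0$ is a positive sheaf of degree $1$ or $2$. In degree $2$ the quotient has infinite slope, so $F$ does not destabilize $E$. In degree $1$ the sheaf $F$ is stable, and $\nu(E)-\nu(F)=\lambda_\tau(\operatorname{type}F)$. ∎

**Part 2.** By (B1), it suffices to show that each unstable $E\in M_{\mathcal Q}$ is stable for some $\sigma_{0,\alpha}$. Its HN decomposition $0\to B\to E\to A\to0$ is nonsplit, of a type $u\in\mathcal D$. Choose $\tau>0$ with
$$-\min(1,\tau)<\lambda_\tau(u)<0 .$$
Let $F\to E$ be nonzero, with $F$ stable of degree one. If $F\to A$ is nonzero, then $\operatorname{type}F>u$. Otherwise $\operatorname{type}F\ge u^*$. In both cases $\lambda_\tau(\operatorname{type}F)>0$, and Lemma 4.1 applies.

**Sufficiency in part 3.** Let $\tau$ be as in the statement, let $E\in M_{\mathcal Q}$, and let $F\to E$ be as above. If $r(F)<r$, saturating the image shows that $\operatorname{type}F\ge w^*$ for some $w\in\mathcal Q$. If $r(F)\ge r$, then $\operatorname{type}F\ge(r,r-1)$ by Lemma 3.1(a).

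So Lemma 4.1 applies to all members of $M_{\mathcal Q}$ with the same $\tau$. By (B1), $M_{\mathcal Q}$ is quasi-projective, hence projective.

**Necessity in part 3.** Let $I=\mathcal Q\cap\mathcal D$. If $I=\emptyset$, the criterion holds for large $\tau$. If $I=\mathcal D$ and $r-1\ge N/2$, it holds for small $\tau$. We exclude these two cases. They include both cuts for $(r,c_2)=(3,4)$.

For all other $(r,c_2)$, the Euler characteristics in (2) are at most $-2$. The codimension of $Z_w$ is $-\chi(K,Q)$, where $K,Q$ are the factors of a member. So $M_{\mathcal Q}$ and $M(v)$ agree outside subsets of codimension at least two.

By [D1], $\operatorname{Pic}M(v)$ is generated by determinant of cohomology line bundles. The same therefore holds for $M_{\mathcal Q}$. An ample line bundle on $M_{\mathcal Q}$ thus gives a linear form $\ell$ on $K(\mathbb P^2)$ with $\ell(v)=0$. Its degree on a family over $\mathbb P^1$ of class $\sum F_i\boxtimes\mathcal O(k_i)$ is $\sum k_i\ell(F_i)$. On classes of degree one,
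$$\ell(\rho,n)=x\Big(n-\frac N2\Big)+y\Big(\rho-\frac r2\Big),\qquad x=-\ell(\mathbb C_p),\quad y=\ell(\mathcal O).$$
We use three kinds of curves in $M_{\mathcal Q}$.

*(i) If $w$ is mixed and maximal in $\mathcal Q$, then $\ell(w)<0$.*

A line of extension classes in $Z_w$ gives a family $0\to K\boxtimes\mathcal O(1)\to\mathcal E\to Q\boxtimes\mathcal O\to0$. Its degree is $\ell(K)=-\ell(w)$.

*(ii) If moreover $w=(\rho,n)$ with $n\ge\rho\ge2$, then $x>0$.*

Take $Q'$ of type $(\rho,n-1)$ and $K$ of type $w^*$. Formulas (1) and (2) give $\chi(Q',K)<0$, so there is a nonsplit extension of $Q'$ by $K$. Choose a point $p$ where both sheaves are locally free. Pull the extension back to the kernels of a pencil of surjections $Q'\to\mathbb C_p$. The pullbacks do not split, because $\operatorname{Ext}^1(\mathbb C_p,K)=0$. They form a nonconstant curve in $Z_w$, of degree $x$.

*(iii) If $(r-1,r-1)\in\mathcal Q$, then $\ell(r,r-1)>0$.*

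Here $r-1<N/2$. Let $F$ be stable of type $(r,r-1)$. It is locally free, by Lemma 3.1(a) applied to its double dual. Let $T$ be a line bundle on a line, of class $v-[F]$. Riemann–Roch gives $\dim\operatorname{Ext}^1(T,F)\ge2$.

A nonsplit extension $E$ of $T$ by $F$ is torsion-free. Indeed, nonzero torsion would split it over a subsheaf of finite colength of $T$, hence over $T$, since $F$ is locally free. The sheaf $E$ is positive, and $F$ maps nontrivially to the quotient of any decomposition of $E$. That quotient therefore has type $\le(r-1,r-1)$. So $E\in M_{\mathcal Q}$.

The argument of Lemma 3.1(b) gives $\operatorname{Hom}(F,T)=0$, because $\operatorname{ch}_2(F)>\operatorname{ch}_2(T)$. A line of extension classes is therefore a nonconstant curve. Its degree is $\ell(F)$.

We now show that $x>0$. By (ii), we may assume that every maximal element of $I$ has $n=\rho-1$. There is then only one, say $(k,k-1)$. We have $k<N/2$, since otherwise $I=\mathcal D$ and $r-1\ge N/2$. So $u=(\lfloor r/2\rfloor+1,k)$ is minimal in $\mathcal D\setminus I$, and $u^*$ is maximal in $\mathcal Q$.

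- If $r\ge5$, (ii) applies to $u^*$.
- If $r\le4$, then $u=(k,k)$, and (i) gives $x=\ell(k,k)-\ell(k,k-1)>0$.

Next, $y>0$. If $I\ne\mathcal D$, this follows from (i) applied to $u^*$, for $u$ minimal in $\mathcal D\setminus I$. If $I=\mathcal D$, then $r-1<N/2$, and it follows from (iii).

Put $\tau=y/x$. A maximal element $w$ of $\mathcal Q$ is either mixed or satisfies $w<w^*$. In both cases $\lambda_\tau(w)<0$. So $\lambda_\tau$ is negative on $\mathcal Q$ and positive on its complement $\mathcal Q^*$.

It remains to check that $\lambda_\tau(r,r-1)>0$. This is clear if $r-1\ge N/2$. Otherwise it follows from (iii) if $(r-1,r-1)\in\mathcal Q$, and from $\lambda_\tau(r-1,r-1)>0$ if not.

Finally, the sets $\{\lambda_\tau<0\}\cap\mathcal D$ are nested. There are thus at most $1+|\mathcal D|\le1+L(L+1)/2$ of them. ∎

For $r=3$, the sets $I$ are $\{(2,1),\dots,(2,s)\}$ with $0\le s\le L$. For $s\ge1$ the criterion asks for $\tau>0$ with $N-2s-2<\tau<N-2s$ and $3\tau>N-4$. Such a $\tau$ exists exactly when $3s\le c_2$, as stated in the introduction.

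### 4.3. Proof of Theorem B, part 2

Write $\mu=d_0/r_0$ in lowest terms and $r=gr_0$. Then $r_0\ge2$. Choose integers $r',d'$ with
$$r'd_0-d'r_0=1,\qquad r-r_0<r'<r .$$
We have $r'>g$. For $g=1$ this is the hypothesis $c_1\not\equiv1\pmod r$, and for $g\ge2$ it follows from $r'>2(g-1)$. Hence $r(\mu-d'/r')=g/r'<1$. Fix a rational number $\beta<d'/r'$ such that $d_\beta(v)<1$.

**A stable sheaf with a fixed subsheaf.** Let $A$ be a stable bundle of rank $r'$ and degree $d'$. Let $B$ be stable of rank $r-r'$ and degree $c_1-d'$, with $c_2(B)$ large enough that there is a nonsplit extension of $B$ by $A$. Let $E$ be its pullback to a subsheaf $B_j\subset B$ of colength $j$. We claim that $E$ is stable for large $j$.

Put $\delta(F)=r_0c_1(F)-d_0r(F)$. Nonzero subsheaves of $A$ have $\delta\le-1$. Subsheaves of $B$ have $\delta\le1$, with equality only for those of finite colength. The extension does not split over these, since $A$ is locally free.

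So every nonzero $F\subset E$ has $\delta(F)\le0$. If $\delta(F)=0$, then $\delta(F\cap A)=-1$ and the image of $F$ in $B_j$ has finite colength; here we use $r(B)<r_0$. By Grothendieck's lemma, $\chi(F\cap A)$ is bounded above. Hence $\chi(F)\le C-j$, with $C$ independent of $j$. For large $j$ and $r(F)<r$ this gives $\chi(F)/r(F)<\chi(E)/r$, which proves the claim.

Let $v$ be the class of $E$. Every large $c_2$ occurs, and we assume $v$ primitive. Choose $\alpha\in[1,2]$ such that $\sigma=\sigma_{\beta,\alpha}$ has no strictly semistable object of class $v$. As $c_2$ grows, $\nu(v)\to-\infty$ while $\nu(A)$ stays bounded. So for large $c_2$ we have $\nu(v)<-1$, and the stable sheaf $E$ is not $\sigma$-semistable.

**The semistable objects are sheaves.** Let $\alpha'\ge\alpha$. Let $G$ be $\sigma_{\beta,\alpha'}$-semistable, with the same slope $\nu$ as $v$ and with $0<d_\beta(G)<1$. The semicircle of (B3) reaches $\beta-1$, so $G\in\mathcal A_{\beta-1}$. If $T$ is the torsion subsheaf of $H^0(G)$, it follows that
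$$1>d_\beta(G)\ge r\big(H^{-1}(G)\big)+c_1(T).$$
Thus $G$ is a sheaf and $T$ has finite length. Semistability forces $T=0$. Moreover the HN slopes of $G$ lie in $(\beta,\beta+1)$.

By (B1), the $\sigma$-stable objects of class $v$ therefore form a projective open subscheme of $\operatorname{Spl}(v)$. It does not contain $E$.

**This subscheme is nonempty.** Suppose it is empty. By (B2), every stable sheaf $E'$ of class $v$ is strictly semistable for some $\alpha'>\alpha$. By the previous step and (B3), there is an exact sequence
$$0\to F\to E'\to Q\to0$$
of nonzero torsion-free sheaves with HN slopes in $(\beta,\beta+1)$ and with $\Delta(F),\Delta(Q)\ge0$.

There are countably many possible classes for $Q$. So for one of them, the open part of the relative Quot scheme parametrizing such sequences dominates $M(v)$. By generic smoothness, the obstruction map
$$\operatorname{Ext}^1(E',E')\to\operatorname{Ext}^1(F,Q)$$
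vanishes at a general point of a dominating component. This map is also surjective, because the slope bounds give $\operatorname{Ext}^2(Q,E')=\operatorname{Ext}^2(F,F)=0$.

Hence $\chi(F,Q)\ge0$, which gives $\Delta(F)+\Delta(Q)\le P(1)=3$. Then
$$r\Delta(v)\le r(F)\Delta(F)+r(Q)\Delta(Q)\le3r,$$
which is false for large $c_2$. ∎

## References

[AK] A. Altman, S. Kleiman, *Compactifying the Picard scheme*, Adv. Math. 35 (1980).

[ABCH] D. Arcara, A. Bertram, I. Coskun, J. Huizenga, *The minimal model program for the Hilbert scheme of points on $\mathbb P^2$ and Bridgeland stability*, Adv. Math. 235 (2013).

[BB] A. Białynicki-Birula, *Finiteness of the number of maximal open subsets with good quotients*, Transform. Groups 3 (1998).

[BS] A. Białynicki-Birula, A. Sommese, *Quotients by $\mathbb C^*$ and $SL(2,\mathbb C)$ actions*, Trans. Amer. Math. Soc. 279 (1983).

[CH] I. Coskun, J. Huizenga, *The ample cone of moduli spaces of sheaves on the plane*, Algebr. Geom. 3 (2016).

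[CHR] I. Coskun, J. Huizenga, N. Raha, *Brill–Noether theory on the projective plane for bundles with many sections*, arXiv preprint.

[D1] J.-M. Drézet, *Groupe de Picard des variétés de modules de faisceaux semi-stables sur $\mathbb P_2(\mathbb C)$*, Ann. Inst. Fourier 38 (1988).

[D2] J.-M. Drézet, *Fibrés prioritaires génériques instables sur le plan projectif*, arXiv preprint (1997).

[D3] J.-M. Drézet, *Variétés de modules alternatives*, Ann. Inst. Fourier 49 (1999).

[DL] J.-M. Drézet, J. Le Potier, *Fibrés stables et fibrés exceptionnels sur $\mathbb P_2$*, Ann. Sci. École Norm. Sup. 18 (1985).

[FQ] R. Friedman, Z. Qin, *Flips of moduli spaces and transition formulas for Donaldson polynomial invariants of rational surfaces*, Comm. Anal. Geom. 3 (1995).

[HiL] A. Hirschowitz, Y. Laszlo, *Fibrés génériques sur le plan projectif*, Math. Ann. 297 (1993).

[HL] D. Huybrechts, M. Lehn, *The geometry of moduli spaces of sheaves*, 2nd ed., Cambridge University Press, 2010.

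[La] S. Langton, *Valuative criteria for families of vector bundles on algebraic varieties*, Ann. of Math. 101 (1975).

[LZ] C. Li, X. Zhao, *Birational models of moduli spaces of coherent sheaves on the projective plane*, Geom. Topol. 23 (2019).

[MS] E. Macrì, B. Schmidt, *Lectures on Bridgeland stability*, in *Moduli of curves*, Springer, 2017.

[N] N. Nitsure, *Schematic Harder–Narasimhan stratification*, Internat. J. Math. 22 (2011).
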